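\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\Res}{Res}

\title[The twisted eta-product in the whole plane]{Asymptotics for the twisted eta-product in the whole plane and applications to zeros of partition polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11P82, 30C15, 41A60}
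\keywords{circle method, partition polynomials, uniform asymptotics, zeros}

\begin{document}

\begin{abstract}
Let $Q_n(z)$ be the coefficient of $q^n$ in $(zq;q)_\infty^{-1}$. Bridges, Franke and Garnowski found its asymptotics when $z$ is a fixed root of unity. We prove asymptotic formulas that hold uniformly for all $z\in\C$, with error $O(n^{-1/2})$ relative to the size of the main terms. The central part of the work concerns the layer $|z|=1+O(n^{-1/2})$, in which the main term changes. As applications, we determine to first order the distance from the unit circle of almost all zeros of $Q_n$, show that the curve they follow has a spike at the roots of unity, and find the modulus of the largest zero up to $o(1/n)$.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

A \textit{partition} of a positive integer $n$ is a way of writing $n$ as an unordered sum of positive integers, its \textit{parts}. Let $p(n)$ count the partitions of $n$, and let $Q_n(z)$ be the polynomial whose coefficient of $z^m$ counts those with $m$ parts. For instance, $Q_5(z)=z+2z^2+2z^3+z^4+z^5$ and $p(5)=Q_5(1)=7$. With $(a;q)_\infty:=\prod_{m\ge0}(1-aq^m)$ and $Q_0:=1$, these polynomials are generated by the twisted eta-product
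\[
F(z,q):=\frac1{(zq;q)_\infty}=\sum_{n\ge0}Q_n(z)q^n .
\]
At $z=1$ the product is essentially modular, and Hardy and Ramanujan \cite{HR} proved that
\begin{equation}\label{E:HR}
p(n)\sim\frac1{4\sqrt3\,n}\exp\left(\pi\sqrt{\frac{2n}3}\right).
\end{equation}

For other $z$ one needs the dilogarithm $\Li_2(z):=\sum_{m\ge1}z^m/m^2$, continued to $\C\setminus(1,\infty)$. Using principal branches throughout, put
\[
L_k(z):=\frac{\sqrt{\Li_2(z^k)}}k,\qquad \mu_k:=L_k(1)=\frac{\pi}{k\sqrt6},\qquad \lambda(z):=\max_{1\le k\le3}\re L_k(z),
\]
and $L_\infty:=\mu_\infty:=0$. We write $\zeta_k:=e^{2\pi i/k}$, and for $|z|>1$ we set
\[
R_n(z):=\frac{z^n}{(z^{-1};z^{-1})_\infty}.
\]

Wright \cite{Wright} treated fixed $z>0$. Motivated by a question of Stanley about the zeros of $Q_n$, Boyer and Goh \cite{BG} announced asymptotics for complex $z$, with proofs supplied by Parry \cite{Parry} and Boyer and Parry \cite{BP}. The open unit disc splits into three regions, according to which $k$ attains $\lambda(z)$, and on compact subsets of each region the growth of $Q_n(z)$ is governed by $\exp(2\sqrt n L_k(z))$. For $|z|\ge r_0>1$ one has $Q_n(z)\sim R_n(z)$ instead. Bridges, Franke and Garnowski \cite{BFG} reached the unit circle by finding the main term of $Q_n(\zeta)$ for each fixed root of unity $\zeta$, and they asked for the asymptotics at its other points. They also pointed out that the zeros of $Q_n$, which accumulate on the whole circle, stand in the way of a formula that is uniform near an arc.

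In this paper we remove every restriction on $z$. The obstacle caused by the zeros disappears once two main terms of different kinds are used together. Let $\chi_n(z):=1$ if $\sqrt n\log|z|>\lambda(z)$ and $\chi_n(z):=0$ otherwise; terms multiplied by $\chi_n(z)=0$ are omitted. The simplest case of our result reads as follows.

\begin{theorem}\label{ThmA}
Let $\mathcal A\not\ni1$ be a closed arc of the unit circle on which $\re L_1>\max(\re L_2,\re L_3)$. There is $c>0$ such that, uniformly for $z=\rho e^{x/\sqrt n}$ with $\rho\in\mathcal A$ and bounded real $x$,
\[
Q_n(z)=\frac{\sqrt{1-z}\,\Li_2(z)^{\frac14}}{2\sqrt\pi\, n^{\frac34}}e^{2\sqrt{n\Li_2(z)}}\left(1+O\big(n^{-\frac12}\big)\right)+\chi_n(z)R_n(z)\left(1+O\big(e^{-c\sqrt n}\big)\right).
\]
\end{theorem}

The general statement is Theorem \ref{T:main}, which is uniform on all of $\C$. It contains \eqref{E:HR} and the four cases of the main theorem of \cite{BFG}, and it describes the passage between them and the formulas inside and outside the disc. This requires Bessel functions near $0$, gamma functions near $\pm1$ and $\zeta_3^{\pm1}$, and the error function just outside these four points.

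Call a point $\rho$ of the unit circle \textit{regular} if only one $k$ attains $\lambda(\rho)$. By the computations in \cite{BG}, the exceptions have arguments $\pm2.06672\ldots$ and $\pm2.36170\ldots$; our proofs do not use these values. If $\rho$ has multiplicative order $b\le\infty$, put
\[
\kappa(\rho):=\lambda(\rho)+\sqrt{\lambda(\rho)^2-\mu_b^2}.
\]
On the ray $z=\rho e^{x/\sqrt n}$ through a regular point, the dilogarithmic terms dominate for $x<\kappa(\rho)$ and $R_n$ dominates for $x>\kappa(\rho)$ (Proposition \ref{P:growth}). Note that $\kappa(\rho)<2\lambda(\rho)$ at the roots of unity, while $\kappa(\rho)=2\lambda(\rho)$ elsewhere.

\begin{example}
We have $\lambda(\zeta_5)\approx0.7298$. The formula of \cite{BFG} for $Q_n(\zeta_5)$ stays true when $\zeta_5$ is replaced by $\zeta_5e^{x/\sqrt n}$ with $x<\kappa(\zeta_5)\approx1.413$, and it is false for $x>\kappa(\zeta_5)$. At points of infinite order close to $\zeta_5$, the change occurs near $x\approx1.460$.
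\end{example}

Boyer and Goh \cite{BG} expected from numerical data that the zeros converge at the rate $O(n^{-1/2})$. For the zeros approaching the unit circle we find the exact profile. It is the graph of $2\lambda$, with an inward spike at every regular root of unity.

\begin{theorem}\label{ThmB}
\textup{(1)} For each $\varepsilon>0$, all but $o(n)$ of the $n$ zeros $z$ of $Q_n$ satisfy
\[
\left|\sqrt n\log|z|-2\lambda(z/|z|)\right|<\varepsilon .
\]
\textup{(2)} Let $\rho$ be regular. If $Q_n(z_n)=0$ and $z_n\to\rho$ along a sequence of $n$, then every limit point of $\sqrt n\log|z_n|$ in $[-\infty,\infty]$ lies in $[\kappa(\rho),2\lambda(\rho)]$. Conversely, each number in this interval is the limit of $\sqrt n\log|z_n|$ for suitable zeros $z_n\to\rho$.
\end{theorem}

The outermost zeros can be located much more accurately.

\begin{theorem}\label{ThmC}
Let $z_n$ be a zero of $Q_n$ of largest modulus, and put $\beta_0:=\pi(2/9)^{1/3}$. Then $|\Arg z_n|\sim\beta_0n^{-1/3}$ and
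\[
n\log|z_n|=\pi\sqrt{\frac{2n}3}-\frac{3\sqrt6}4\beta_0\,n^{\frac16}-\frac{\log n}{12}+\frac12\log\frac{\pi}{\sqrt{24}}-2\log\beta_0+o(1).
\]
\end{theorem}

Like \cite{BFG,Parry}, we use the circle method, but we need no Farey dissection. The minor arcs are handled by dominated convergence and compactness, whatever the arithmetic nature of $z$. The main difficulty is that for $|z|>1$ the function $F(z,\cdot)$ has poles in the unit disc. They cross the contour of integration and may collide with its saddle points.

Section 2 contains the analytic tools. Section 3 states Theorem \ref{T:main} and derives Theorems \ref{ThmA}, \ref{ThmB} and \ref{ThmC} from it. In Section 4 we reduce Theorem \ref{T:main} to four lemmas, which are proved in Section 5.

\section{Preliminaries}

\subsection{Conventions and Laplace's method}
We write $\nu:=\sqrt n$. Uniform estimates are proved along sequences. Thus $n\to\infty$, the variables $z,q,s,\dots$ depend on $n$, and a star denotes a limit. We pass to subsequences freely, so that the quantities under discussion converge, possibly to infinity. Implied constants and constants $c>0$ may depend on the subsequence.

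This is enough for uniformity. If a uniform estimate failed, then for each $j$ there would be a pair $(n,z)$ with $n\ge j$ violating it with $c=1/j$ and implied constant $j$. No subsequence of these pairs could satisfy the estimate with any constants.

For $\re s>0$, a direct calculation gives the following identity (compare \cite[Lemma 5.2]{Parry}):
\begin{equation}\label{E:max}
\re\frac{L^2}s=\frac{(\re L)^2}{\re s}-\frac{(\im(\overline Ls))^2}{|s|^2\re s}.
\end{equation}
We use Laplace's method in this form.

\begin{lemma}\label{L:Laplace}
Let $L\to L_*$ and fix $0<\delta<\delta'<\re L_*$. Let $G$ be holomorphic on $|s-L_*|\le\delta'$ with $|G|\le A$, where $G$ and $A$ may depend on $n$. For any path in this disc from $L_*-i\delta+o(1)$ to $L_*+i\delta+o(1)$,
\[
\frac1{2\pi i}\int e^{\nu(s+L^2/s)}G(s)\,ds=\frac{\sqrt L\,e^{2\nu L}}{2\sqrt{\pi\nu}}\left(G(L)+O\left(\frac A\nu\right)\right).
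\]
\end{lemma}

\begin{proof}
Deform the path into the segment $s=L+iy$, $|y|\le\delta$, and two pieces of length $o(1)$. The real part of $s+L^2/s-2L=(s-L)^2/s$ is at most $-cy^2$ on the segment and at most $-c$ on the two pieces. So only $|y|\le\nu^{-1/3}$ matters. There the integrand equals
\[
e^{2\nu L-\nu y^2/L}\left(G(L)+iyG'(L)+i\nu y^3L^{-2}G(L)+O\big(A(y^2+\nu y^4+\nu^2y^6)\big)\right),
\]
and the odd terms integrate to zero.
\end{proof}

\subsection{Estimates for the $q$-Pochhammer symbol}
By Euler's pentagonal number theorem, the coefficients of $(q;q)_\infty$ lie in $\{0,\pm1\}$. Hence
\begin{equation}\label{E:pent}
|F(1,q)|\ge1-|q|,\qquad |R_n(z)|\ge|z|^n\left(1-|z|^{-1}\right).
\end{equation}
The next lemma is our only tool for the minor arcs.

\begin{lemma}\label{L:limit}
Let $|y|\le1$ and $y\to y_*$. Let $q=\zeta e^{-s/\nu}$, where $\zeta$ is a fixed point of the unit circle of order $k\le\infty$, $s=o(\nu)$, $s\to s_*\in\C\cup\{\infty\}$, and $\re s$ has a limit in $(0,\infty)$. Then, with $1/\infty:=0$,
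\[
\frac1\nu\log|F(y,q)|\to\re\frac{L_k(y_*)^2}{s_*}.
\]
\end{lemma}

\begin{proof}
The left side is the real part of $\sum_{l\ge1}y^l/(l\nu(q^{-l}-1))$. The $l$-th term has modulus at most $1/(l^2\re s)$. It tends to $y_*^l/(l^2s_*)$ if $\zeta^l=1$, and to $0$ otherwise. Apply dominated convergence.
\end{proof}

Every sequence $q$ for which $\nu\log|1/q|$ has a limit in $(0,\infty)$ has a subsequence of this form.

For the major arcs, define
\[
\Gamma_a^*(v,T):=\frac{\Gamma(a+v/T)}{\sqrt{2\pi}}\exp\left(\frac vT+\Big(\frac12-a-\frac vT\Big)(\Log v-\Log T)\right).
\]
Stirling's formula says that
\begin{equation}\label{E:Stirling}
\Gamma_a^*(v,T)=1+O(|T/v|)
\end{equation}
if $v/T\to\infty$ and $|\Arg v-\Arg T|\le\pi-c$. The following lemma is a variant of the leading term of a uniform expansion of Arabi Ardehali and Rosengren \cite[Corollary 2]{AR}. We give a direct proof, since we also need it near the poles.

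\begin{lemma}\label{L:EM}
Fix $0<a\le1$. Let $T\to0$ with $|\Arg T|\le\frac\pi2-c$, and let $v$ be bounded with $|\im v|\le\pi$ and $\re v\ge-o(1)$. Then
\[
\frac1{(e^{-v-aT};e^{-T})_\infty}=(1-e^{-v})^{a-\frac12}e^{\Li_2(e^{-v})/T}\,\Gamma_a^*(v,T)\,(1+O(|T|)),
\]
where for $v\le0$ the right side is defined by continuity from either side. If $v=O(|T|)$, this equals
\begin{equation}\label{E:EMsmall}
\frac{\Gamma(a+v/T)}{\sqrt{2\pi}}\,T^{\frac vT+a-\frac12}e^{\frac{\pi^2}{6T}}(1+O(|T|)).
\end{equation}
\end{lemma}

\begin{proof}
The function $h(y):=\log\frac y{1-e^{-y}}$ with $h(0)=0$ is holomorphic on the simply connected domain $\{|\im y|<2\pi\}\cup\{\re y>0\}$. Let $H$ be its primitive with $H(0)=-\pi^2/6$. Off $(-\infty,0]$ we have
\[
h(y)=\Log y-\Log(1-e^{-y}),\qquad H(y)=y\Log y-y-\Li_2(e^{-y}).
\]
The ray $v+T[0,\infty)$ stays at a distance $\gg1$ from the boundary of the domain, and $h''(y)\ll(1+|y|)^{-2}$ on it. By Taylor's theorem, any $C^2$ function $\phi$ satisfies
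\[
\phi(l+a)=\int_l^{l+1}\phi+\Big(a-\frac12\Big)(\phi(l+1)-\phi(l))+O\left(\int_l^{l+1}|\phi''|\right).
\]
With $y_l:=v+(l+a)T$ and $X:=v+NT$, this gives
\[
\sum_{0\le l<N}h(y_l)=\frac{H(X)-H(v)}T+\Big(a-\frac12\Big)(h(X)-h(v))+O(|T|)
\]
uniformly in $N$. Now $(1-e^{-y_l})^{-1}=e^{h(y_l)}/y_l$ and $\prod_{l<N}y_l=T^N\Gamma(a+X/T)/\Gamma(a+v/T)$. Let $N\to\infty$ and apply Stirling's formula to $\Gamma(a+X/T)$. The terms in $X$ cancel, leaving
\[
\frac1{(e^{-v-aT};e^{-T})_\infty}=\frac{\Gamma(a+v/T)}{\sqrt{2\pi}}\,T^{\frac vT+a-\frac12}\exp\left(-\frac{H(v)}T-\Big(a-\frac12\Big)h(v)+O(|T|)\right).
\]
This is the first claim. The second follows from $h(v)=O(|v|)$ and $H(v)=-\pi^2/6+O(|v|^2)$.
\end{proof}

\subsection{Bounds for the dilogarithm}
Let $\U:=\{1,-1,\zeta_3,\zeta_3^2\}$. That only $k\le3$ matters was announced in \cite{BG} and proved in \cite{BP}. Here is a short proof of the version we need.

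\begin{lemma}\label{L:dilog}
\textup{(1)} If $0<|z|\le1$ and $k\ge4$, then $\max(\re L_1(z),\re L_2(z))>\max(|z|/4,\re L_k(z))$.

\noindent\textup{(2)} If $\rho\in\U$ has order $k$, then $\rho$ is regular and $\lambda(\rho)=\re L_k(\rho)=\mu_k$.

\noindent\textup{(3)} All but countably many points of the unit circle are regular.
\end{lemma}

\begin{proof}
(1) By symmetry let $z=re^{i\theta}$ with $0\le\theta\le\pi$. We have
\begin{equation}\label{E:Liint}
\Li_2(z)=z\int_0^1\frac{\log(1/y)}{1-yz}\,dy=r\int_0^1\frac{(e^{i\theta}-yr)\log(1/y)}{|1-yz|^2}\,dy.
\end{equation}
Since $\re\frac1{1-yz}\ge\frac1{1+y}$, we get $|\Li_2(z)|\ge\pi^2r/12$. Both $\Li_2(z)/z$ and $\Li_2'(z)=\int_0^1\frac{dy}{1-yz}$ lie in the closed first quadrant, so $\re(z\Li_2'(z)/\Li_2(z))\ge0$. Thus $\vartheta(z):=\Arg\Li_2(z)\in[0,\pi]$ is nondecreasing in $\theta$.

For $\theta\ge\pi/2$ the weight $|1-yz|^{-2}$ decreases in $y$, and $y$ has mean $1/4$ for the probability measure $\log(1/y)\,dy$. So \eqref{E:Liint} gives $\vartheta(z)\le\Arg(e^{i\theta}-\frac14)$. Evaluating at $\theta=\frac\pi2,\frac{2\pi}3,\frac{3\pi}4$ and using monotonicity, we find that $1+\cos\vartheta(z)$ exceeds
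\[
0.75\ \text{ if }\theta\le\tfrac\pi2,\qquad 0.34\ \text{ if }\theta\le\tfrac{2\pi}3,\qquad 0.19\ \text{ if }\theta\le\tfrac{3\pi}4 .
\]

Put $\Phi_k:=24(\re L_k(z))^2/(\pi r)^2$. From $2(\re\sqrt\Lambda)^2=|\Lambda|+\re\Lambda$ we obtain
\[
\Phi_1\ge1+\cos\vartheta(z),\qquad\Phi_2\ge\tfrac14(1+\cos\vartheta(z^2)),\qquad\Phi_k\le4/k^2\quad(k\ge2).
\]
Using $\Phi_1$ for $\theta\le3\pi/4$ and $\Phi_2$ otherwise gives $\max(\Phi_1,\Phi_2)>0.18$. This proves the comparisons with $r/4$ and with $k\ge5$.

Let $k=4$, so that $\Phi_4\le1/4$. If $\theta\le2\pi/3$, then $\Phi_1>1/4$. If $2\pi/3\le\theta\le7\pi/8$, then $\re z^4\le0$, so $\re\Li_2(z^4)\le0$ by \eqref{E:Liint}, and $\Phi_4\le1/8$. If $\theta\ge7\pi/8$, then $\re\Li_2(z^2)\ge r^2(2^{-1/2}+1-\pi^2/6)>0$, so $\Phi_2>1/4$.

(2) This is clear at $1$, and at $-1$ we have $\re L_1=\re L_3=0$. Further, $\re\Li_2(\zeta_3)=-\pi^2/18$ and $0<\im\Li_2(\zeta_3)=\frac{\sqrt3}2(1-\frac14+\frac1{16}-\frac1{25}+\cdots)<0.71$. Hence $(\re L_1(\zeta_3))^2<0.18<\mu_3^2$, while $\re L_2(\zeta_3)=\frac12\re L_1(\zeta_3)$.

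(3) For $j<k\le3$, the function $\re L_j-\re L_k$ is real analytic on each maximal arc on which $z^j,z^k\ne\pm1$. Each such arc has an endpoint among $1,\pm i,\zeta_3^{\pm1}$, and there $\re L_1,\re L_2,\re L_3$ are distinct. So the function has at most countably many zeros.
\end{proof}

\section{Main results and applications}

\subsection{The twisted eta-product in the whole plane}
For $\zeta\in\U$ of order $k$, put\footnote{The factor $\omega_\zeta$ agrees with the one in \cite{BP}. In the definition printed in \cite{BFG}, $\zeta^{-j}$ appears in place of $\zeta^j$.}
\[
\omega_\zeta(z):=\prod_{j=1}^k(1-z\zeta^j)^{\frac jk-\frac12}
\]
and
\[
\Omega_\zeta(z,t):=\begin{cases}\omega_\zeta(z)\,\Gamma^*_{j/k}(v,kt)&\text{if $z\zeta^j=e^{-v}$ with $1\le j\le k$ and $|v|\le\frac12$,}\\ \omega_\zeta(z)&\text{if there is no such $j$.}\end{cases}
\]
The main term attached to $\zeta$ and its envelope are
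\[
M_\zeta(z):=\zeta^{-n}\,\Omega_\zeta\Big(z,\frac{L_k(z)}\nu\Big)\frac{L_k(z)}\nu I_1(2\nu L_k(z)),\qquad
M_\zeta^*(z):=\Big|\Omega_\zeta\Big(z,\frac{L_k(z)}\nu\Big)\Big|B(L_k(z)),
\]
where $I_1$ is the modified Bessel function and
\[
B(L):=|L|^2(1+\nu|L|)^{-\frac32}e^{2\nu|\re L|}.
\]
On the cuts $z^k\ge1$ these are defined by continuity from either side. We always have $M_\zeta\ll M_\zeta^*$. For bounded $L$ with $\re L\gg1$,
\begin{equation}\label{E:Bessel}
\frac L\nu I_1(2\nu L)=\frac{\sqrt L\,e^{2\nu L}}{2\sqrt\pi\,\nu^{3/2}}\left(1+O(\nu^{-1})\right),
\end{equation}
so $|M_\zeta|\asymp M_\zeta^*$ when $z$ is bounded and $\re L_k(z)\gg1$.

For $\rho\in\U$ of order $k$ and an integer $m\ge1$, let
\[
D_n(\rho,m,\varepsilon):=\left\{\rho e^{\mu_kw/\nu}:|w-m|<\varepsilon\right\}.
\]
Finally, $\erfc(\xi):=\frac2{\sqrt\pi}\int_\xi^\infty e^{-y^2}dy$. With $\varepsilon=\frac18$, the three cases below cover $\C$.

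\begin{theorem}\label{T:main}
Fix $0<\varepsilon\le\frac18$. There is $c>0$ such that the following hold as $n\to\infty$, uniformly in $z$.

\noindent\textup{(1)} If $|z|\le e^{4/\nu}$ and $z$ lies in none of the sets $D_n(\rho,m,\varepsilon)$, then
\[
Q_n(z)=\sum_{\zeta\in\U}\left(M_\zeta(z)+O\big(n^{-\frac12}M_\zeta^*(z)\big)\right)+\chi_n(z)R_n(z)\left(1+O\big(e^{-c\sqrt n}\big)\right).
\]

\noindent\textup{(2)} Let $z=\rho e^u\in D_n(\rho,1,\frac18)$, where $\rho\in\U$ has order $k$ and $u=\Log(z/\rho)$. Put
\[
\widetilde L:=\sqrt{\mu_k^2-\frac uk\Log(k^2u)},\quad W:=\frac{u\sqrt n}{\widetilde L},\quad\xi:=\frac{\widetilde L}{\sqrt u}-\sqrt{nu},\quad\gamma(W):=W^{\frac{W-1}k-1}\,\Gamma\Big(1+\frac{1-W}k\Big).
\]
Then, with the quotient extended by continuity to $\xi=0$,
\[
Q_n(z)=R_n(z)\left[\frac{\erfc(\xi)}2+\frac{e^{-\xi^2}}{2\sqrt\pi}\left(\frac{\gamma(W)-1}\xi+O\big(n^{-\frac34}\big)\right)\right]+1_{k=3}\,M_\rho(z)\left(1+O\big(n^{-\frac12}\big)\right).
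\]

\noindent\textup{(3)} If $|z|\ge e^{4/\nu}$, or if $z\in D_n(\rho,m,\frac18)$ with $m\ge2$, then
\[
Q_n(z)=R_n(z)\left(1+O\big(e^{-c\sqrt n}\big)\right).
\]
\end{theorem}

\begin{remark}
At $z=1$, part (1) gives \eqref{E:HR}. The expansion of $p(n)$ in \cite{HR} shows that $p(n)/M_1(1)=1-(\frac5{16\mu_1}+\frac{\mu_1}{24})\nu^{-1}+O(\nu^{-2})$, so the error term is sharp for these main terms. For fixed $w$ with $\re w<1$, part (1) gives $Q_n(e^{\mu_1w/\nu})\sim\Gamma(1-w)(\nu/\mu_1)^wp(n)$, which is the transform of the limit law of Erd\H os and Lehner \cite{EL}. Part (2) resolves the pole at $w=1$: if $z=e^{\mu_1w/\nu}$ with $w=1-\eta/\sqrt{\mu_1\nu}$, then $Q_n(z)/R_n(z)\to\frac12\erfc(\eta)$ locally uniformly in $\eta\in\C$.
\end{remark}

To apply and to prove the theorem we need the size of $\Omega_\zeta$. Given a sequence $z$, call $\zeta\in\U$ of order $k$ \textit{resonant} if
\[
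\nu\Log(z\zeta^m)\to m\mu_k\qquad\text{for some integer }m\ge1.
\]
In that case $z$ eventually lies in $D_n(\zeta^{-m},m,\varepsilon)$ if $k\nmid m$, and in $D_n(1,m/k,\varepsilon)$ if $k\mid m$. So there is no resonance in part (1) of the theorem.

\begin{lemma}\label{L:size}
Let $|z|\le e^{4/\nu}$ and $z\to z_*\ne0$, and let $\zeta\in\U$ be a non-resonant root of order $k$. Then
\[
|\Omega_\zeta(z,s/\nu)|\asymp\prod_{j=1}^k\left(|1-z\zeta^j|+\nu^{-1}\right)^{\frac jk-\frac12}
\]
for $s=L_k(z)$, and uniformly for $s$ in a fixed neighborhood of $L_k(z_*)$. If $d:=\operatorname{dist}(z,\U)$ satisfies $\nu d\to\infty$, then $\Omega_\zeta(z,s/\nu)=\omega_\zeta(z)(1+O(1/(\nu d)))$ for the same $s$.
\end{lemma}

\begin{proof}
Only the case $z\zeta^j=e^{-v}$ with $|v|\le\frac12$ needs proof. Here $|\Arg z_*^k|\le\frac32$, so $\re L_k(z_*)>0$ by \eqref{E:Liint}, and $L_k(z)\to L_k(z_*)$. Put $a:=j/k$ and $T:=ks/\nu$.

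If $\nu v\to\infty$, then $\re v\ge-4/\nu$ gives $|\Arg v|\le\frac\pi2+o(1)$, and both claims follow from \eqref{E:Stirling}. If $\nu v$ has a finite limit, then $L_k(z_*)=\mu_k$. Non-resonance means that $a+v/T=(j+\nu v/s)/k$ stays away from the poles of $\Gamma$ for $s$ near $\mu_k$. Since $v/T$ and $(v/T)(\Log v-\Log T)$ are bounded, we get $|(1-e^{-v})^{a-1/2}\Gamma_a^*(v,T)|\asymp|T|^{a-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
By Lemma \ref{L:dilog} (2), the arc $\mathcal A$ misses $\U$. For $x\le4$, combine Theorem \ref{T:main} (1), Lemma \ref{L:size} and \eqref{E:Bessel}; the terms with $\zeta\ne1$ are exponentially smaller than $M_1$. For $x>4$, use part (3). The first term of Theorem \ref{ThmA} is then exponentially smaller than $R_n(z)$, by \eqref{E:pent} and $2\mu_1<4$.
\end{proof}

\subsection{Applications to zeros of partition polynomials}
We first decide which main term is the larger one.

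\begin{proposition}\label{P:growth}
Fix $\rho$ on the unit circle, of order $b\le\infty$, and write $\lambda=\lambda(\rho)$. Let $z=\rho e^{s/\nu}$, where $s=o(\nu)$, $s\to s_*\in\C\cup\{\infty\}$ and $\re s\to x_*\in[-\infty,\infty)$. For $x_*>0$ put $H:=x_*+\re(\mu_b^2/s_*)$.

\noindent\textup{(1)} If $x_*>\lambda$ and $H>2\lambda$, then $Q_n(z)\sim R_n(z)$ and $\nu^{-1}\log|Q_n(z)|\to H$.

\noindent\textup{(2)} If $\rho$ is regular, and $x_*<\lambda$ or $H<2\lambda$, then $Q_n(z)\sim\sum_\zeta M_\zeta(z)$ and $\nu^{-1}\log|Q_n(z)|\to2\lambda$.
\end{proposition}

\begin{proof}
Lemma \ref{L:limit} gives $\nu^{-1}\log|R_n(z)|\to H$ for $x_*>0$. If $\re s\ge4$, or if $\rho\in\U$ and $s_*=m\mu_b$ with an integer $m\ge2$, then we are in case (1), and Theorem \ref{T:main} (3) applies. If $\rho\in\U$ and $s_*=\mu_b$, neither hypothesis holds.

In all other cases Theorem \ref{T:main} (1) applies with some $\varepsilon$. By Lemma \ref{L:size}, $\nu^{-1}\log M_\zeta^*(z)\to2\re L_k(\rho)$ for $\zeta$ of order $k$. This proves (1). It also proves (2), provided that the two terms with $k=3$ do not cancel when $k=3$ attains $\lambda$. In that case $\rho\ne\pm1$, and Lemma \ref{L:size} gives
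\[
\left|\frac{M_{\zeta_3}(z)}{M_{\zeta_3^2}(z)}\right|\to\left|\frac{1-\rho\zeta_3^2}{1-\rho\zeta_3}\right|^{\frac13}\in[0,\infty]\setminus\{1\}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}]
We begin with (2), in the notation of Proposition \ref{P:growth}. Lemma \ref{L:dilog} gives $\mu_b\le\lambda$. A sequence of zeros has $x_*\le4$ by Theorem \ref{T:main} (3), and satisfies neither hypothesis of the proposition. Since $H\le2\lambda$ when $x_*=\lambda$, this forces
\begin{equation}\label{E:curve}
x_*\ge\lambda,\qquad H=2\lambda.
\end{equation}
For given $x_*>0$, the possible values of $H$ fill the interval $[x_*,x_*+\mu_b^2/x_*]$. So \eqref{E:curve} can be satisfied exactly when $\kappa(\rho)\le x_*\le2\lambda$.

Conversely, take a sequence $s$ satisfying \eqref{E:curve}. We argue as in Sokal's criterion \cite{Sokal}. The functions
\[
\phi_n(\eta):=\nu^{-1}\log\big|Q_n\big(\rho e^{(s+\eta)/\nu}\big)\big|
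\]
are subharmonic. They are locally uniformly bounded above, because $|Q_n(z)|\le p(n)\max(1,|z|)^n$. Such a sequence either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{\mathrm{loc}}$ \cite[Theorem 4.1.9]{Hormander}.

By Proposition \ref{P:growth}, every disc about $\eta=0$ contains a nonempty open set on which $\phi_n\to2\lambda$, and another on which the limit is larger. For $x_*>\lambda$ this holds because $H$ is a nonconstant harmonic function of $\eta$. For $x_*=\lambda$ we have $s_*=\mu_b=\lambda$, and we use $\re\eta<0$ and $\eta$ near a small positive number. So no limit of the $\phi_n$ is harmonic in the disc. Hence $Q_n(\rho e^{(s+\eta)/\nu})$ has a zero in the disc for all large $n$. Shrinking the disc proves (2).

For (1), let $\rho$ be regular of infinite order, and take $s=0$. Then $\phi_n(\eta)\to\max(2\lambda,\re\eta)$ off the line $\re\eta=2\lambda$, and therefore in $L^1_{\mathrm{loc}}$. Taking Laplacians, we see that the rectangle $|\re\eta-2\lambda|<\varepsilon/2$, $0<\im\eta<1$ contains at least $(\frac1{2\pi}-o(1))\nu$ zeros. By Lemma \ref{L:dilog} (3) this holds for almost every $\rho$.

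For large $n$ these zeros satisfy the inequality in (1), since $\lambda$ is uniformly continuous on the circle. Each zero is counted for a set of $\Arg\rho$ of measure at most $1/\nu$. Integrating over $\Arg\rho$ and applying Fatou's lemma gives at least $(1-o(1))n$ such zeros.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmC}]
Write $\mu:=\mu_1$ and $z=e^u$, where $u=x/\nu+i\theta$ and $0\le\theta\le\pi$. By Theorem \ref{ThmB} (2) with $\rho=1$, a zero of largest modulus has $x\ge2\mu-o(1)$. Since $\lambda(\rho)<\mu$ for $\rho\ne1$, Theorem \ref{T:main} (3) and Proposition \ref{P:growth} (1) force
\begin{equation}\label{E:range}
x\to2\mu,\qquad\theta\to0,\qquad\nu\theta\to\infty.
\end{equation}
For any sequence satisfying \eqref{E:range}, Theorem \ref{T:main} (1) and Lemma \ref{L:size} give
\begin{equation}\label{E:twoterm}
Q_n(z)=(1+o(1))R_n(z)+(1+o(1))N,\qquad N:=\frac{\sqrt{-\mu u}}{2\sqrt\pi\,n^{3/4}}e^{2\nu L_1(z)}.
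\end{equation}
The transformation law of the eta function reads
\[
R_n(z)=\sqrt{\frac u{2\pi}}\exp\Big(nu+\frac{\mu^2}u-\frac u{24}\Big)F\big(1,e^{-4\pi^2/u}\big).
\]
Also $\Li_2(e^u)=\mu^2+u-u\Log(-u)+O(|u|^2)$, and expanding about $i\theta$ gives
\[
\re(u-u\Log(-u))=-\frac{\pi\theta}2-\frac x\nu\log\theta+O\Big(\frac1{n\theta}\Big).
\]
It follows that
\begin{equation}\label{E:ratio}
\begin{split}
\log\Big|\frac{R_n(z)}N\Big|={}&\nu(x-2\mu)+\frac{\pi\nu\theta}{2\mu}+\re\frac{\mu^2}u+\frac x\mu\log\theta+\frac34\log n-\frac12\log\frac\mu2\\
&+\log\big|F\big(1,e^{-4\pi^2/u}\big)\big|+O(\nu\theta^2\log^2\theta)+o(1).
\end{split}
\end{equation}

Put $\theta=\beta n^{-1/3}$ and $\psi(\beta):=\frac{\pi\beta}{2\mu}+\frac{2\mu^3}{\beta^2}$. The unique minimum of $\psi$ on $(0,\infty)$ is $\psi(\beta_0)=\frac{3\sqrt6}4\beta_0$. Let $X_n$ be the right side of the formula in the theorem, without $o(1)$. If $\beta\to\beta_0$ and $x=2\mu+O(n^{-1/3})$, then $\re(1/u)\to\infty$ and \eqref{E:ratio} becomes
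\begin{equation}\label{E:ratio2}
\log|R_n(z)/N|=\nu x-X_n+(\psi(\beta)-\psi(\beta_0))n^{\frac16}+o(1).
\end{equation}

For the lower bound, take $u=(X_n+\eta)/n+i\beta_0n^{-1/3}$ with $\eta\in\C$ bounded. There the derivative of $nu+\mu^2/u-2\nu L_1(e^u)$ is $n+O(n^{2/3})$. So \eqref{E:twoterm} and \eqref{E:ratio2} give $Q_n(z)/N=1+c_ne^\eta+o(1)$ locally uniformly, with $|c_n|=1$. By Hurwitz's theorem there is a zero with $\re\eta=o(1)$. Hence $n\log|z_n|\ge X_n-o(1)$.

At a zero of largest modulus, the left side of \eqref{E:ratio} is $o(1)$. The term containing $F$ is at least $-O(\log n)$ by \eqref{E:pent}. Together with the lower bound, this gives
\[
(1+o(1))\psi(\beta)n^{\frac16}\le\nu(2\mu-x)\le(1+o(1))\psi(\beta_0)n^{\frac16}.
\]
Thus $\beta\to\beta_0$ and $x=2\mu+O(n^{-1/3})$. Now \eqref{E:ratio2} applies and gives $\nu x\le X_n+o(1)$.
\end{proof}

\section{Proof of Theorem \ref{T:main}}

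Near the origin the saddle points degenerate, so we treat this case separately.

\begin{lemma}\label{L:origin}
If $z\to0$, then $Q_n(z)=\sum_{\zeta\in\U}\left(M_\zeta(z)+O(\nu^{-1}M_\zeta^*(z))\right)$.
\end{lemma}

In the next three lemmas we assume that
\begin{equation}\label{E:setting}
z\to z_*\ne0,\qquad x:=\nu\log|z|\le4,\qquad x\to x_*\in[-\infty,4].
\end{equation}
Put $\lambda_*:=\lambda(z_*)>0$. Call $\zeta\in\U$ of order $k$ \textit{dominant} if $\re L_k(z_*)=\lambda_*$; then $L_k(z)\to L_k(z_*)$. For a sequence $X$ let $\gr(X):=\limsup\nu^{-1}\log|X|$, and call $X$ \textit{negligible} if $\gr(X)<2\lambda_*$.

For large $n$, one of the two choices $\sigma\in\{\lambda_*,\lambda_*+2/\nu\}$ satisfies
\begin{equation}\label{E:sigma}
|x-m\sigma|\ge1/\nu\qquad\text{for all integers }m\ge1 .
\end{equation}
We integrate over $|q|=e^{-\sigma/\nu}$. The major arc at a dominant $\zeta$ contributes
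\[
J_\zeta:=\frac{\zeta^{-n}}{2\pi i\nu}\int e^{\nu s}F\big(z,\zeta e^{-s/\nu}\big)\,ds,
\]
taken upwards along $\re s=\sigma$, $|\im(s-L_k(z_*))|\le\delta_\zeta$, for a fixed $\delta_\zeta>0$. The first lemma deals with the minor arcs and the poles.

\begin{lemma}\label{L:arcs}
For any choice of the $\delta_\zeta$ we have $\gr(J_\zeta)\le2\lambda_*$ and, up to a negligible error,
\begin{equation}\label{E:decomp}
Q_n(z)=\sum_{\zeta\text{ dominant}}J_\zeta+1_{x>\sigma}R_n(z)+S.
\end{equation}
Here $S=0$ if $x_*<2\lambda_*$. Otherwise $\gr(S)\le x_*$, with strict inequality if there is no resonance. If $x_*=\lambda_*$ and there is no resonance, then $R_n(z)$ is negligible.
\end{lemma}

The other two evaluate the major arcs, without and with a nearby pole.

\begin{lemma}\label{L:major}
If $\zeta$ is dominant and not resonant, and $\delta_\zeta$ is small enough, then $J_\zeta=M_\zeta(z)(1+O(\nu^{-1}))$.
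\end{lemma}

\begin{lemma}\label{L:pole}
In the situation of Theorem \textup{\ref{T:main} (2)}, with $\delta_{\bar\rho}=\mu_k/4$,
\[
J_{\bar\rho}+1_{x>\sigma}R_n(z)=R_n(z)\left[\frac{\erfc(\xi)}2+\frac{e^{-\xi^2}}{2\sqrt\pi}\left(\frac{\gamma(W)-1}\xi+O\big(\nu^{-\frac32}\big)\right)\right].
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T:main}]
Suppose first that $|z|\ge e^{4/\nu}$. As in \cite{BK,BP}, we use the stability of the top coefficients. Removing $1$ from each part shows that the coefficient of $z^{n-j}$ in $Q_n$ counts the partitions of $j$ into at most $n-j$ parts. It is therefore at most $p(j)$, with equality for $j\le n/2$. For $j>n/2$, the classical bound $p(j)\le e^{2\mu_1\sqrt j}$ gives $p(j)\le e^{3.7j/\nu}$. Hence
\[
|Q_n(z)-R_n(z)|\le|z|^n\sum_{j>n/2}p(j)|z|^{-j}\ll|z|^n\,\nu e^{-0.15\nu}.
\]
Since $|R_n(z)|\gg|z|^n/\nu$ by \eqref{E:pent}, part (3) holds in this range. Lemma \ref{L:origin} covers $z\to0$. So we may assume \eqref{E:setting}.

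\textit{Case (1).} There is no resonance. By Lemma \ref{L:size}, $\nu^{-1}\log M_\zeta^*(z)\to2\re L_k(z_*)$ for each $\zeta\in\U$ of order $k$. So $M_\zeta$ is negligible unless $\zeta$ is dominant, and all negligible terms are $O(\nu^{-1}\sum_\zeta M_\zeta^*)$.

The indicators $1_{x>\sigma}$ and $\chi_n(z)$ eventually agree unless $x_*=\lambda_*$, and then $R_n(z)$ is negligible. If $x_*\ge2\lambda_*$, then $\chi_n(z)=1$, and $\gr(S)<x_*$ together with \eqref{E:pent} gives $S=O(e^{-c\nu}|R_n(z)|)$. The claim now follows from \eqref{E:decomp} and Lemma \ref{L:major}.

In the other two cases $z=\rho e^{\mu_kw/\nu}$ with $w\to w_*$ and $|w_*-m|\le\frac18$. By Lemmas \ref{L:dilog} (2) and \ref{L:limit},
\begin{equation}\label{E:Rgrowth}
\lambda_*=\mu_k,\qquad x_*=\mu_k\re w_*,\qquad\nu^{-1}\log|R_n(z)|\to\mu_k\re(w_*+1/w_*).
\end{equation}

\textit{Case (2).} Here $x_*<2\lambda_*$, so $S=0$. The dominant roots are $\bar\rho$ and, if $k=3$, also $\rho$. The latter is not resonant, since resonance would require $m\equiv2\pmod3$ and $w_*=m$. As $\xi^2/\nu\to\mu_k(w_*+1/w_*-2)$, we have $\nu^{-1}\log|R_n(z)e^{-\xi^2}|\to2\lambda_*$. So negligible terms are absorbed by the stated error. The claim follows from \eqref{E:decomp} and Lemmas \ref{L:major} and \ref{L:pole}.

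\textit{Case (3).} For $m\ge2$, the last limit in \eqref{E:Rgrowth} exceeds both $2\lambda_*$ and $x_*$. Hence every other term in \eqref{E:decomp} is exponentially smaller than $R_n(z)$.
\end{proof}

\section{Proof of Lemmas \ref{L:origin}, \ref{L:arcs}, \ref{L:major}, and \ref{L:pole}}

\subsection{Proof of Lemma \ref{L:origin}}
We decompose $Q_n$ by roots of unity, in the manner of Sylvester's waves. Let $r:=|z|$, which we may assume positive, and put
\[
K:=\lfloor\nu\rfloor,\qquad F_K(q):=\exp\Big(\sum_{l\le K}\frac{z^l}l\frac{q^l}{1-q^l}\Big),\qquad E:=r^3e^{2\nu r^{3/2}}.
\]
By Lemma \ref{L:dilog} (1), $B(L_1(z))+B(L_2(z))\ge B(r/4)$. Moreover,
\[
E/B(r/4)\ll r(1+\nu r)^{\frac32}e^{-\nu r/4}\ll\nu^{-1}.
\]
Since $\Omega_\zeta=\omega_\zeta\asymp1$ here, errors of size $O(E)$ are admissible. These include $M_{\zeta_3}$ and $M_{\zeta_3^2}$.

As a series in $z$ and $q$, the function $F_K$ has nonnegative coefficients. They are at most those of $F$, with equality up to $z^K$. So the coefficient of $q^n$ in $F_K$ differs from $Q_n(z)$ by at most $p(n)r^K\le e^{3\nu}r^K\ll E$. The function $F_K$ is bounded at infinity and holomorphic away from the roots of unity of order at most $K$. Summing over these roots, the residue theorem gives
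\[
Q_n(z)=\sum_\zeta\zeta^{-n}\Res_{t=0}e^{nt}F_K(\zeta e^{-t})+O(E).
\]

For $\zeta$ of order $k$, write $F_K(\zeta e^{-t})=e^{L^2/t}G(t)$, where
\[
L^2:=\sum_{l\le K,\ k\mid l}\frac{z^l}{l^2},\qquad\log G(t):=\sum_{l\le K}\frac{z^l}l\left(\frac1{\zeta^{-l}e^{lt}-1}-\frac{1_{k\mid l}}{lt}\right).
\]
Then $|L|\le2r^{k/2}/k$. For $|t|\le1/(k\nu)$ we have $|lt|\le1/k$, and $|e^{lt}-\zeta^l|\ge4/k-2/k$ if $k\nmid l$. So $\log G(t)\ll kr$ on this disc, and the Taylor coefficients of $G$ satisfy $|g_j|\le2^k(k\nu)^j$ for small $r$. Expanding in power series gives
\begin{equation}\label{E:wave}
\Res_{t=0}e^{nt+L^2/t}G(t)=\sum_{j\ge0}g_j\Big(\frac L\nu\Big)^{j+1}I_{j+1}(2\nu L).
\end{equation}

For $m\ge1$ and $y\in\C$ we have
\[
|I_m(y)|\ll3^m|y|(1+|y|)^{-\frac32}e^{|\re y|}.
\]
For $|y|\le1$ this follows from the power series. For $m>|y|>1$ it follows from $|I_m(y)|\le e^{|\re y|}$. For $m\le|y|$ it follows from the usual asymptotics of $I_0,I_1$ and the recurrence $I_{m+1}=I_{m-1}-(2m/y)I_m$. Therefore the $j$-th term of \eqref{E:wave} is $\ll|g_j|(3|L|/\nu)^jB(L)$. As $3k|L|\le\frac12$ for small $r$, the sum is $\ll2^kB(L)$. The roots of order $k\ge3$ thus contribute
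\[
\ll\sum_{k\ge3}(2r)^ke^{2\nu r^{3/2}}\ll E.
\]

For $k\le2$, the bracket in $\log G$ has derivative $O(l)$. So $G(t)-G(0)\ll|t|$ on the disc, and $g_j\ll(k\nu)^{j-1}$ for $j\ge1$. The terms $j\ge1$ of \eqref{E:wave} therefore total $O(B(L)/\nu)$.

The bracket equals $-\frac12$ at $t=0$, so $g_0=\sqrt{1-z}\,(1+O(r^K))$, and $\omega_{\pm1}(z)=\sqrt{1-z}$. Finally, $L^2=L_k(z)^2+O(r^K)$, which gives $B(L)\asymp B(L_k(z))$. The derivative of $(L/\nu)I_1(2\nu L)$ with respect to $L^2$ is $I_0(2\nu L)\ll e^{2\nu}$. So replacing $L$ by $L_k(z)$ in the term $j=0$ costs $O(r^Ke^{2\nu})=O(E)$. \qed

\subsection{Proof of Lemma \ref{L:arcs}}
The poles of $F(z,\cdot)$ in $|q|<e^{-\sigma/\nu}$ are the solutions of $zq^m=1$ with $1\le m<x/\sigma$. They are simple and their number is bounded. Expand the contour in Cauchy's formula to $|q|=e^{-\sigma/\nu}$. A pole $q$ of index $m$ then contributes
\begin{equation}\label{E:residue}
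\frac{q^{-n}F(1,q)}{m\prod_{j=1}^{m-1}(1-q^{-j})}.
\end{equation}
For $m=1$ this is $R_n(z)$. Let $S$ be the sum of the contributions with $m\ge2$. It is eventually empty if $x_*<2\lambda_*$.

Fix an integer $M>5/\lambda_*$. On the circle we have $|zq^M|\le1$, and $|1-zq^m|\gg1/n$ by \eqref{E:sigma}. Therefore
\[
|F(z,q)|\ll n^M|F(zq^M,q)|.
\]
Take any sequence of points on the circle. Along a subsequence we may write it as $q=\zeta e^{-s/\nu}$, as in Lemma \ref{L:limit}. That lemma with $y=zq^M$, the identity \eqref{E:max} and Lemma \ref{L:dilog} (1) give
\[
\gr\big(q^{-n}F(z,q)\big)\le\lambda_*+\re\frac{L_k(z_*)^2}{s_*}\le2\lambda_* .
\]
The last inequality is strict unless $\zeta$ is dominant and $s_*=L_k(z_*)$. Choose $q$ to maximize the integrand, first on the whole circle and then on the closure of the complement of the major arcs. This gives $\gr(J_\zeta)\le2\lambda_*$ and \eqref{E:decomp}.

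Now let $q$ be a sequence of poles of fixed index $m$ with $y_0:=x_*/m\ge\lambda_*$, and again write $q=\zeta e^{-s/\nu}$. Then $z\zeta^m=e^{ms/\nu}$, so $z_*=\zeta^{-m}$ and $L_k(z_*)=\mu_k\le\lambda_*$. The factors $1-q^{-j}$ in \eqref{E:residue} are $\gg1/\nu$ in modulus. By Lemma \ref{L:limit}, the growth rate of \eqref{E:residue} is at most
\[
y_0+\re\frac{\mu_k^2}{s_*}\le y_0+\frac{\lambda_*^2}{y_0}\le2y_0 .
\]
Equality throughout requires $s_*=\mu_k=\lambda_*$. Then $k\le3$ by Lemma \ref{L:dilog} (1), and $\zeta$ is resonant. For $m\ge2$ we have $2y_0\le x_*$, which proves the claims on $S$. Taking $m=1$ and $y_0=\lambda_*$ proves the claim on $R_n(z)$. \qed

\subsection{Proof of Lemma \ref{L:major}}
Put $t:=s/\nu$ and $v_j:=-\Log(z\zeta^j)$. Sorting the factors by residue classes modulo $k$ gives
\begin{equation}\label{E:split}
F(z,\zeta e^{-t})=\prod_{j=1}^k\frac1{(e^{-v_j-jt};e^{-kt})_\infty}.
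\end{equation}
For $s$ near $L_k(z_*)$, apply Lemma \ref{L:EM} to each factor, with $a=j/k$ and $T=kt$. By \eqref{E:Stirling}, $\Gamma_a^*(v_j,T)=1+O(\nu^{-1})$ whenever $|v_j|>\frac12$. Since $\sum_j\Li_2(z\zeta^j)=\Li_2(z^k)/k$, we obtain
\[
G(s):=e^{-\nu L_k(z)^2/s}F\big(z,\zeta e^{-s/\nu}\big)=\Omega_\zeta(z,s/\nu)\left(1+O(\nu^{-1})\right).
\]
By Lemma \ref{L:size}, on a fixed disc about $L_k(z_*)$ the function $G$ is holomorphic and $G(s)\ll|G(L_k(z))|$. Lemma \ref{L:Laplace} and \eqref{E:Bessel} finish the proof. \qed

\subsection{Proof of Lemma \ref{L:pole}}
We subtract the pole from the integrand, following van der Waerden \cite{vdW}. Put
\[
\zeta:=\bar\rho,\qquad\mu:=\mu_k,\qquad s_1:=\nu u,\qquad t:=s/\nu,\qquad V:=s_1/s=u/t .
\]
We work on the disc $\Delta:=\{|s-\mu|\le\mu/3\}$. Since $|s_1-\mu|<\mu/8$, we have $\re V\gg1$ and $|V|\le27/16<2$ on $\Delta$. So $\gamma(V)$ is holomorphic and bounded there. Also $\widetilde L\to\mu$.

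In \eqref{E:split} we have $v_1=-u$, and we use \eqref{E:EMsmall} for this factor. For the others we use Lemma \ref{L:EM}, \eqref{E:Stirling} and
\[
\frac{\pi^2}6+\sum_{j=2}^k\Li_2(e^u\zeta^{j-1})=\frac{\pi^2}{6k}-u\log k+O(|u|^2).
\]
With nonzero constants $C,C'$ independent of $s$, this gives
\begin{align*}
F(z,\zeta e^{-t})&=C\,\Gamma\Big(\frac{1-V}k\Big)t^{\frac1k-\frac12}\exp\left(\frac{\mu^2-\frac uk\Log(k^2t)}t\right)\left(1+O(\nu^{-1})\right)\\
&=C'e^{\nu\widetilde L^2/s}\,\frac{V^{1/2}\gamma(V)}{s-s_1}\left(1+O(\nu^{-1})\right).
\end{align*}

Let $Y(s):=\sqrt\nu\,(\sqrt s-\widetilde L/\sqrt s)$. Then $Y^2=\nu(s+\widetilde L^2/s-2\widetilde L)$ and $Y(s_1)=-\xi$. The function $\nu^{-1}\zeta^{-n}e^{\nu s}F(z,\zeta e^{-s/\nu})$ has residue exactly $R_n(z)$ at $s_1$. Hence it equals
\[
R_n(z)e^{Y^2-\xi^2}\,\frac{V^{1/2}\gamma(V)E(s)}{s-s_1},
\]
where $E$ is holomorphic on $\Delta$, $E=1+O(\nu^{-1})$ and $E(s_1)=1$. Define $D$ by
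\begin{equation}\label{E:subtract}
\frac{V^{1/2}\gamma(V)E(s)}{s-s_1}=\frac{Y'(s)}{Y(s)+\xi}+D(s).
\end{equation}
The function $Y(s)+\xi=\sqrt\nu(\sqrt s-\sqrt{s_1})(1+\widetilde L/\sqrt{ss_1})$ has only one zero in $\Delta$, a simple one at $s_1$. So $D$ is holomorphic on $\Delta$. It is bounded on the boundary, and hence throughout. In the same way $(E(s)-1)/(s-s_1)=O(\nu^{-1})$. Using
\[
Y(\widetilde L)=0,\qquad Y'(\widetilde L)=\sqrt{\nu/\widetilde L},\qquad\xi=\sqrt{\nu\widetilde L}\;W^{-1/2}(1-W),
\]
we find
\begin{equation}\label{E:Dvalue}
D(\widetilde L)=\sqrt{\frac\nu{\widetilde L}}\;\frac{\gamma(W)-1}\xi+O(\nu^{-1}).
\end{equation}

Move the segment defining $J_\zeta$ to the semicircle $s=\mu(1+\frac14e^{i\phi})$, $|\phi|\le\frac\pi2$, joined to the old endpoints by pieces of length $o(1)$. The pole is crossed exactly when $x=\re s_1>\sigma$. So the integral over the new path equals $J_\zeta+1_{x>\sigma}R_n(z)$. By Lemma \ref{L:Laplace} and \eqref{E:Dvalue}, the term $D$ in \eqref{E:subtract} contributes
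\[
R_n(z)\frac{e^{-\xi^2}}{2\sqrt\pi}\left(\frac{\gamma(W)-1}\xi+O\big(\nu^{-\frac32}\big)\right).
\]

The other term contributes $R_n(z)e^{-\xi^2}\frac1{2\pi i}\int e^{Y^2}\frac{dY}{Y+\xi}$. On the new path,
\[
Y=\sqrt{\mu\nu}\left(\frac{e^{i\phi}}{4\sqrt{1+e^{i\phi}/4}}+o(1)\right).
\]
Thus $|Y|>\sqrt{\mu\nu}/5$ and $|\Arg Y-\phi|<\pi/8$, whereas $|\xi|<\sqrt{\mu\nu}/7$. Extend both ends of the path radially to infinity in the $Y$-plane. On these rays $\re Y^2\le-|Y|^2/2$, so the integral changes by $O(e^{-c\nu})$. The extended path passes to the right of $-\xi$, and it can be deformed into a vertical line that does so too. On such a line one has the classical formula
\[
\frac1{2\pi i}\int\frac{e^{Y^2}}{Y+\xi}\,dY=\frac12e^{\xi^2}\erfc(\xi),
\]
which follows by inserting $(Y+\xi)^{-1}=\int_0^\infty e^{-(Y+\xi)y}dy$. Adding the two contributions proves the lemma. \qed

\end{document}
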